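\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\mj}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\tn}[1]{|\!|\!| #1|\!|\!|}
\newcommand{\eps}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\DD}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sD}{\mathsf D}
\newcommand{\sM}{\mathsf M}
\newcommand{\sN}{\mathsf N}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Mach Limits for Vortex Sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We justify the low Mach number limit for vortex sheets of the non-isentropic Euler equations, without surface tension or any stability condition. For piecewise analytic compatible data, which may be large and ill-prepared, the solutions are bounded in an analytic norm on a time interval independent of the Mach number. In the whole space with decaying entropy, they converge to the incompressible Kelvin--Helmholtz flow. We also construct the compatible data, and conclude that every piecewise analytic incompressible vortex sheet is, for a short time, a limit of exact compressible ones. The results extend to current-vortex sheets.
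\end{abstract}

\maketitle

\section{Introduction}

A vortex sheet is a moving surface along which two inviscid fluids slide past each other. It is usually studied as an incompressible flow, on the grounds that the slip is much slower than sound. The standard theory of the incompressible limit cannot justify this. That theory rests on Sobolev bounds uniform in the Mach number $\eps$, and the Kelvin--Helmholtz instability destroys such bounds both for small $\eps$ and in the limit. In this paper, we establish the limit in analytic spaces.

We first recall what is known. For smooth flows, the theory goes back to \cite{E1,KM} for well-prepared data and to \cite{U} for isentropic ill-prepared data. The non-isentropic ill-prepared problem was solved by M\'etivier and Schochet \cite{MS} in $\R^d$ and by Alazard \cite{A} in exterior domains. Jang, Kukavica, and Li obtained uniform analytic bounds in these two settings \cite{JKL1,JKL2}. For a liquid with a free surface, see \cite{LL,DL}. Zhang \cite{Z1,Z2} proved the incompressible limit for vortex sheets with well-prepared data when they are stabilized by surface tension or by a magnetic field.

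Without stabilization, the incompressible problem is ill-posed in Sobolev spaces \cite{E2,CO}, and regular planar sheets of nonvanishing strength are forced to be analytic \cite{Le,W}. Analytic solutions, irrotational off the sheet, were constructed in \cite{SSBF,SS}. Compressible sheets can be weakly stable at supersonic slip in the plane \cite{CS}, but they are violently unstable at low Mach number \cite{Mi,XZ}. Harabetian \cite{H} solved the compressible problem with piecewise analytic data by power series. In our scaling, such a series converges only for a time of order $\eps$, during which the sheet barely moves.

We prove three theorems, for an arbitrary compact analytic interface in $\R^d$ or $\T^d$, $d\ge2$. The fluids may have vorticity, variable entropy, and different equations of state, so Rayleigh--Taylor unstable interfaces are included. The first theorem gives uniform existence for all piecewise analytic compatible data. The second identifies the limit. The third shows that compatible data are plentiful: an incompressible state plus a sound field from a dense class can be made compatible to all orders by an analytic correction of size $O(\eps)$. This last point needs proof because analytic data cannot be modified near the interface alone. Compare \cite{JKL2}, where the examples of compatible data are non-analytic, and \cite{LL}, where finitely many conditions are solved.

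In \cite{JKL1,JKL2}, solutions come from the Sobolev theory, and the estimates are justified by truncating the analytic norm. Here the estimates lose a derivative, so neither device is available. We choose coordinates and a velocity variable in which the singular operator and the interface conditions are linear and independent of time. Every other term is then of first order, is bounded as $\eps\to0$, and needs no symmetry. We take from \cite{JKL1} the idea of applying the energy method only to $(\eps\pa_t)^m$ and giving spatial derivatives a small weight. We take from \cite{MS,A} the modified vorticity, which we supplement by a modified sheet strength. Tangential analytic vector fields are used as in \cite{Ko,JKL2}, but through their flows, in the spirit of \cite{An}. The estimates are written as inequalities between majorant series (cf.~\cite{GN}), so that they can be used with several different weights. One choice of weights gives existence. Another works in imaginary time, where sound obeys an elliptic equation, and produces the compatible data.

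Section~\ref{s2} reformulates the problem, and Section~\ref{s3} contains the theorems and the main a~priori estimate. That estimate is proven in Sections~\ref{s4}--\ref{s6}. We pass to the limit in Section~\ref{s7}, study the initial data in Section~\ref{s8}, and add a magnetic field in Section~\ref{s9}.

\section{Set-up}\label{s2}

Let $\DD$ be $\R^d$ or $\T^d$, with $d\ge2$. Let $\Omega^-\subset\DD$ be a bounded open set lying on one side of its boundary $\Gamma$, a compact real-analytic hypersurface with unit normal $\nu$. Put $\Omega^+=\DD\setminus\overline{\Omega^-}$ and $\Omega=\Omega^+\cup\Omega^-$. Derivatives on $\Omega$ are taken on each side separately, $\|\cdot\|$ is the $L^2$ norm, and $[u]=u^+-u^-$ is the jump. We write $\PP$ for the Leray projector of $\DD$.

The fluids occupy regions $\Omega^\pm(t)$, which start from $\Omega^\pm$ and are separated by $\Gamma(t)$. With the pressure written as $P=\bar Pe^{\eps p}$, the scaled Euler equations in $\Omega^\pm(t)$ are
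\begin{equation}\label{euler}
\begin{gathered}
a(S,\eps p)(\pa_tp+v\cdot\nabla p)+\frac1\eps\dive v=0,\qquad
r(S,\eps p)(\pa_tv+v\cdot\nabla v)+\frac1\eps\nabla p=0,\\
\pa_tS+v\cdot\nabla S=0 .
\end{gathered}
\end{equation}
Here $r=\varrho/P$ and $a=P\pa_P\varrho/\varrho$, where $\varrho(S,P)$ is the density. We only assume that $a=a^\pm$ and $r=r^\pm$ are positive real-analytic functions. On $\Gamma(t)$, with normal $N$, we require
\begin{equation}\label{rh}
[p]=0,\qquad v^+\cdot N=v^-\cdot N=\text{the normal speed of }\Gamma(t).
\end{equation}
The expected limit is
\begin{equation}\label{inc}
r(S,0)(\pa_tv+v\cdot\nabla v)+\nabla\pi=0,\qquad \dive v=0,\qquad \pa_tS+v\cdot\nabla S=0,
\end{equation}
together with \eqref{rh} for $\pi$ in place of $p$.

\subsection{Reformulation}
Let $\Phi(t)$ be the flow of $v^+$ on $\overline{\Omega^+}$, extended harmonically to $\Omega^-$. From now on, $p,v,S$ denote the compositions with $\Phi$. Then
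\[
\pa_t\Phi=w:=\mathcal Hv,\qquad \Phi(0)=\mathrm{id},
\]
where $\mathcal Hv$ equals $v$ in $\Omega^+$ and the harmonic extension of $v^+|_\Gamma$ in $\Omega^-$. Set
\[
Q=\nabla\Phi,\qquad J=\det Q,\qquad V=JQ^{-1}v,\qquad b=Q^{-1}(v-w).
\]
The material derivative becomes $\pa_t+b\cdot\nabla$. By the Piola identity, the first two equations in \eqref{euler} become
\[
Ja\,(\pa_t+b\cdot\nabla)p+\frac1\eps\dive V=0,\qquad
rQ^T(\pa_t+b\cdot\nabla)(J^{-1}QV)+\frac1\eps\nabla p=0 .
\]
Multiply them by $a(S,0)/a$ and $r(S,0)/r$, respectively. For
\[
U=(p,V),\qquad Z=(S-S_0,\,Q-I),\qquad W=(U,Z),
\]
we obtain
\begin{equation}\label{sys}
E\,\pa_tU+\frac1\eps LU=F,\qquad \pa_tZ=G,
\end{equation}
where $LU=(\dive V,\nabla p)$ and
\begin{align*}
E&=\diag\bigl(Ja(S,0),\,g\bigr),\qquad g=r(S,0)J^{-1}Q^TQ,\qquad G=(-b\cdot\nabla S,\,\nabla w),\\
F&=-E\,b\cdot\nabla U-\Bigl(0,\ r(S,0)Q^T\bigl((\pa_t+b\cdot\nabla)(J^{-1}Q)\bigr)V\Bigr)+p\,h_*(S,\eps p)LU .
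\end{align*}
In $F$ we replace $\pa_tQ$ by $\nabla w$, so $F$ contains no time derivative. The analytic matrix $h_*$ is defined by
\[
\xi\, h_*(S,\xi)=\diag\Bigl(1-\frac{a(S,0)}{a(S,\xi)},\ \Bigl(1-\frac{r(S,0)}{r(S,\xi)}\Bigr)I\Bigr).
\]
Since $\Phi$ is continuous, $JQ^{-T}\nu$ has no jump, and \eqref{rh} becomes
\begin{equation}\label{bc}
[p]=0,\qquad [V\cdot\nu]=0\qquad\text{on }\Gamma .
\end{equation}
Conversely, a smooth solution of \eqref{sys}--\eqref{bc} with $Z(0)=0$ and $|Q-I|\le1/2$ solves \eqref{euler}--\eqref{rh}, with $\Phi=\mathrm{id}+\int_0^tw$.

Condition \eqref{bc} says that $LU$ agrees with its distributional version on $\DD$. We use the notation
\[
\pa_s=\eps\pa_t,\qquad r_0=r(S_0,0),\qquad E_0=\diag(a(S_0,0),r_0I),\qquad \dot E=\pa_ZE\cdot G .
\]
The operator $\Lambda=iE_0^{-1}L$, with its maximal domain on $\DD$, is self-adjoint for the product $\langle E_0\,\cdot,\cdot\rangle$.

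The system \eqref{sys} determines every $\pa_t^mW(0)$ from the data $(p_0,v_0,S_0)$. We call the data \emph{compatible} if $\pa_t^mU(0)$ satisfies \eqref{bc} for all $m\ge0$. This is necessary for the existence of a solution that is smooth on each side of the sheet.

\section{The main results}\label{s3}

Define
\[
\|u\|_{X_\tau}=\sum_{\alpha}\frac{\tau^{|\alpha|}}{|\alpha|!}\|\pa^\alpha u\|_{L^2(\Omega)},\qquad
\|u\|_{A(\tau)}=\sum_{m,\alpha}\frac{\tau^{m+|\alpha|}}{(m+|\alpha|)!}\|\pa_s^m\pa^\alpha u\|_{L^2(\Omega)} .
\]
Convergence in $X_\tau^{\rm loc}$ means convergence in the first norm with $\Omega$ replaced by its intersection with any ball. We assume
\begin{equation}\label{data}
\|(p_0,v_0,S_0)\|_{X_{\tau_0}}\le M_0 ,
\end{equation}
and call the data \emph{well-prepared} if also $\|(\dive v_0,\nabla p_0)\|_{X_{\tau_0}}\le M_0\eps$. Constants may depend on $\Gamma,a^\pm,r^\pm,\tau_0,M_0$, but never on $\eps$.

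\begin{Theorem}\label{T1}
There exist $\eps_0,T_0,\tau,M_*>0$ such that, for $0<\eps\le\eps_0$ and all compatible data satisfying \eqref{data}, the problem \eqref{euler}--\eqref{rh} has a solution on $[0,T_0]$ with $|\nabla\Phi-I|\le1/2$ and
\[
\|(p,v,S,\Phi-\mathrm{id})(t)\|_{A(\tau)}\le M_*,\qquad t\in[0,T_0].
\]
It is unique among solutions analytic in time. For well-prepared data, also $\|\pa_t(p,v)\|_{A(\tau)}\le M_*$.
\end{Theorem}

\begin{Theorem}\label{T2}
Let $(p_0^\eps,v_0^\eps,S_0^\eps)$ be compatible data satisfying \eqref{data}, with $(v_0^\eps,S_0^\eps)\to(v_0,S_0)$ weakly in $L^2$ as $\eps\to0$. Define $\bar v_0$ by
\[
\PP\bar v_0=\bar v_0,\qquad \PP(r_0\bar v_0)=\PP(r_0v_0).
\]
Assume one of the following.
\begin{enumerate}
\item[(i)] $\DD=\R^d$ and $|S_0(x)|\le C|x|^{-1-\zeta}$ for some $\zeta>0$.
\item[(ii)] The data are well-prepared.
\end{enumerate}
Then \eqref{inc} has a unique solution $(v,S,\Phi)$ with data $(\bar v_0,S_0)$ such that $(v,S,\Phi-\mathrm{id})$ is bounded in some $X_{\tau'}$ on $[0,T_0]$. We have $(S^\eps,\Phi^\eps)\to(S,\Phi)$ in $C([0,T_0],X_\tau^{\rm loc})$, and
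\begin{align*}
(p^\eps,v^\eps)&\to(0,v)\quad\text{in }L^2([0,T_0],X_\tau^{\rm loc})&&\text{in case (i)},\\
(\nabla p^\eps,v^\eps)&\to(0,v)\quad\text{in }C([0,T_0],X_\tau^{\rm loc})&&\text{in case (ii)}.
\end{align*}
If, in case (ii), $\DD=\T^d$, $S_0^\eps=S_0$, and $\|v_0^\eps-\bar v_0\|_{X_{\tau_0}}\le M_0\eps$, then the convergence holds at the rate $O(\eps)$.
\end{Theorem}

The convergence in (i) is local because sound carries its energy to infinity. For ill-prepared data on the torus we prove the uniform bound, but do not identify the limit.

Call a real $U_{\rm a}\in(\ker\Lambda)^\perp$ an \emph{analytic sound field} if $e^{2|\Lambda|}U_{\rm a}\in L^2$. By the spectral theorem, these fields are dense among the real elements of $(\ker\Lambda)^\perp$.

\begin{Theorem}\label{T3}
Let $\bar v_0,S_0\in X_{\tau_0}$, with $\dive\bar v_0=0$ in $\Omega$ and $[\bar v_0\cdot\nu]=0$. Let $U_{\rm a}$ be an analytic sound field. There exist $\tau_1,C>0$ such that $U_{\rm a}\in X_{\tau_1}$ and, for all small $\eps$, there are compatible data $(p_0^\eps,v_0^\eps,S_0)$ with
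\[
\|(p_0^\eps,v_0^\eps)-(0,\bar v_0)-U_{\rm a}\|_{X_{\tau_1}}\le C\eps,\qquad \PP(r_0v_0^\eps)=\PP(r_0\bar v_0).
\]
\end{Theorem}

For $U_{\rm a}=0$ these data are well-prepared with the radius $\tau_1/2$. The three theorems thus have the following consequence.

\begin{Corollary}
For any $\Gamma,\bar v_0,S_0$ as in Theorem~\ref{T3}, the incompressible vortex sheet with these data exists on an interval $[0,T_0]$. On this interval, it is the limit in $C([0,T_0],X_\tau^{\rm loc})$ of exact compressible vortex sheets with the same initial interface and entropy.
\end{Corollary}

We now introduce the norm used in the proofs. Let $\mathcal B$ be the class of functions on $\Omega$ with $|\pa^\alpha h|\le C^{1+|\alpha|}\alpha!$. Choose $\chi\in\mathcal B$, analytic across $\Gamma$, with $\chi=0$ and $\nabla\chi\ne0$ on $\Gamma$. On $\T^d$ it exists by Cartan's Theorem~B \cite{Ca}. On $\R^d$, we apply that theorem on the sphere and project stereographically. Let $\Theta_1,\dots,\Theta_n$ list the fields $\pa_i\chi\,\pa_j-\pa_j\chi\,\pa_i$, and let $\varphi_\lambda$ be the time-one flow of $\sum\lambda_i\Theta_i$. It preserves $\Gamma$ and $\Omega^\pm$.

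For $u$ smooth in $t$ with values in $H^\infty(\Omega)$, consider the Taylor series at the origin of
\[
\hat u(\sigma,\lambda,\mu)=u\bigl(t+\eps\sigma,\ \varphi_\lambda(x)+\mu\bigr).
\]
For $\gamma=(m,\beta,\alpha)$, put $D^\gamma u=\pa_\sigma^m\pa_\lambda^\beta\pa_\mu^\alpha\hat u(0)$. With parameters $0<\kappa\le\delta\le1$, fixed in Section~\ref{s4}, define the formal series
\begin{equation}\label{maj}
\mj u(z)=\sum_\gamma\delta^{|\beta|}\kappa^{|\alpha|}\|D^\gamma u\|\frac{z^{|\gamma|}}{|\gamma|!},\qquad
\mj u_j=\sD^j\mj u,\qquad \sD=1+\pa_z .
\end{equation}
The terms with $\beta=0$ show that $\|u\|_{A(\kappa\rho)}\le\mj u(\rho)$. Fix $k=2d+2$.

In Section~\ref{s81} we show that \eqref{data} implies, for small $\eps$,
\begin{equation}\label{init}
\mj{U(0)}_k(\rho)+\eps^{-1}\mj{Z(0)}_k(\rho)\le M_1 ,
\end{equation}
with a small $\rho$ and a large $M_1$. For well-prepared data, we also get
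\begin{equation}\label{initwp}
\mj{\pa_tU(0)}_k(\rho/2)\le M_1 .
\end{equation}
The main a~priori estimate is the following, where $c_0$ is the small constant fixed in Sections~\ref{s5} and~\ref{s6}.

\begin{Lemma}\label{main}
There exist $M\ge M_1$, $K\ge1$, and $\eps_0\le c_0/(2M)$ with the following property. Put $\rho(t)=\rho e^{-Kt}$. Let $W$ solve \eqref{sys}--\eqref{bc} on $[0,T]$, where $T\le1/K$ and $\eps\le\eps_0$. Assume \eqref{init} and
\begin{equation}\label{qual}
\sup_{t\le T}\ \mj{W(t)}\bigl(3\rho(t)/4\bigr)<\infty .
\end{equation}
Then, on $[0,T]$,
\begin{equation}\label{bound}
\mj{U(t)}_k(\rho(t))\le M,\qquad \mj{Z(t)}_k(\rho(t))\le c_0/2 .
\end{equation}
\end{Lemma}

The radius in \eqref{bound} is larger than the one in \eqref{qual}. This gain is what yields existence.

\begin{proof}[Proof of Theorem~\ref{T1} given Lemma~\ref{main}]
Suppose that a solution satisfying \eqref{bound} is known on $[0,t_0]$, where $t_0<1/K$. For $t_0=0$, this means the formal time derivatives at $t=0$. Extend it by summing its Taylor series at $t_0$. Re-expanding the series gives
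\[
\mj{u(t_0+\eps s)}_j(z)\le\mj{u(t_0)}_j(z+|s|),\qquad u=U,Z .
\]
Since $\rho/12\le\rho(t_0)/4$, the series converges in every $H^j(\Omega)$ for complex $|s|\le\rho/12$, and $(Z,\eps p)$ remains small there. Both sides of \eqref{sys} and \eqref{bc} are analytic in $s$ and agree to infinite order at $s=0$, so they agree identically.

The extended solution satisfies \eqref{qual}. By Lemma~\ref{main}, it satisfies \eqref{bound} up to the time $\min\{t_0+\eps\rho/12,1/K\}$. Finitely many steps reach $1/K$. The bounds on $v$ and $\Phi$ follow from Lemma~\ref{nonlin}. Uniqueness holds since the data determine all time derivatives. The assertion on well-prepared data is proven in Section~\ref{s64}.
\end{proof}

We decrease $T_0=1/K$ twice below, and we take $\tau=\kappa\rho/80$.

\section{Analytic estimates for div-curl systems}\label{s4}

For power series in $z$ with nonnegative coefficients, $\sA\ll\sB$ means coefficientwise inequality. The letter $R$ stands for a series $C/(1-Cz)$, where $C$ may change, and $\sA\lesssim\sB$ means $\sA\ll R\sB$. This relation is transitive and is preserved by $\sD$. Induction on the coefficients gives the absorption rule
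\begin{equation}\label{abs}
\sA\ll(\tfrac12+zR)\sA+\sB\quad\Longrightarrow\quad\sA\lesssim\sB .
\end{equation}

We need three variants of \eqref{maj}. The series $\mj u^{\rm t}$ keeps only the terms with $\alpha=\beta=0$. The series $\mj u^\infty$ uses the $L^\infty$ norm. For functions on $\Gamma$, the series $\mj u^\Gamma$ keeps the terms with $\alpha=0$ and uses the $H^{1/2}(\Gamma)$ norm. All of them make sense for any formal series in $(\sigma,\lambda,\mu)$ in place of $\hat u$.

Since $\binom\gamma{\gamma'}\le\binom{|\gamma|}{|\gamma'|}$, the Leibniz rule gives
\begin{equation}\label{leib}
\mj{uu'}\ll\mj u^\infty\mj{u'} .
\end{equation}
The series $\nabla\varphi_\lambda$, $\pa_\lambda\varphi_\lambda$, and $\hat h$ with $h\in\mathcal B$ satisfy Cauchy bounds in every $W^{j,\infty}(\Omega)$. Multiplication by such a series therefore costs a factor $R$, and only $zR$ if it vanishes at the origin. The same holds on $\Gamma$. These factors do not depend on $\delta$ or $\kappa$.

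By the chain rule,
\begin{equation}\label{chain}
\pa_\sigma\hat u=\widehat{\pa_su},\qquad \pa_\mu\hat u=\widehat{\nabla u},\qquad
\pa_{\lambda_i}\hat u=\pa_{\lambda_i}\varphi_\lambda\cdot\widehat{\nabla u},\qquad
\nabla_x\hat u=(\nabla\varphi_\lambda)^T\widehat{\nabla u},
\end{equation}
where $\pa_{\lambda_i}\varphi_\lambda=\Theta_i$ and $\nabla\varphi_\lambda=I$ at $\lambda=0$. Shifting the index in \eqref{maj}, we get
\begin{equation}\label{shift}
\mj{\pa_su}+\kappa\mj{\nabla u}\ll C\pa_z\mj u,\qquad
\pa_z\mj u\ll\pa_z\mj u^{\rm t}+\delta R\mj{\nabla u}.
\end{equation}

The next lemma turns an $H^1$ estimate into an analytic one.

\begin{Lemma}\label{ell}
Let $O$ be $\Omega$ or $\Omega^-$. Let $\mathcal L$ be a first order operator in $x$ and $\mathcal M$ a matrix, both with coefficients in $\mathcal B$. Let $\mathcal Ku$ be a linear combination of the traces of $u$ on $\Gamma$, with analytic coefficients. Suppose that
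\begin{equation}\label{H1}
\|\nabla u\|\le C\bigl(\|\mathcal Lu\|+\|\mathcal Ku\|_{H^{1/2}(\Gamma)}+\|u\|\bigr),\qquad u\in H^1(O).
\end{equation}
If $\delta$ and $\kappa/\delta$ are sufficiently small, then
\[
\mj u_1\lesssim\mj{\mathcal M\pa_su+\mathcal Lu}+\mj{\mathcal Ku}^\Gamma+\sD\mj u^{\rm t}.
\]
\end{Lemma}

\begin{proof}
In this proof, $C$ and $R$ are independent of $\delta$ and $\kappa$. Near $\Gamma$, the fields $\Theta_i$ span the tangent spaces of the level sets of $\chi$. Hence we have the trace inequality
\[
\|u\|_{H^{1/2}(\Gamma)}^2\le C\|u\|_{H^1}\Bigl(\|u\|+\sum_i\|\Theta_iu\|\Bigr),
\]
and \eqref{H1} implies
\begin{equation}\label{H1b}
\|\nabla u\|\le C\Bigl(\|\mathcal Lu\|+\sum_i\|\Theta_iu\|+\|u\|\Bigr).
\end{equation}
Apply \eqref{H1} to $D^\gamma u$ when $\alpha=0$, apply \eqref{H1b} when $\alpha\ne0$, and sum with the weights in \eqref{maj}. By \eqref{chain} and the trace theorem, we may replace
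\[
\nabla_x\hat u,\quad\mathcal L\hat u,\quad\mathcal K\hat u,\quad\Theta_i\hat u
\qquad\text{by}\qquad
\widehat{\nabla u},\quad\widehat{\mathcal Lu},\quad\widehat{\mathcal Ku},\quad\pa_{\lambda_i}\hat u,
\]
with an error $zR(\mj{\nabla u}+\mj u)$.

Consider a term of $\mj{\pa_{\lambda_i}\hat u}$ with $\alpha\ne0$. Using one of its $\mu$ derivatives to form $\nabla u$ identifies it with a term of $\mj{\nabla u}$ of the same order, multiplied by $\kappa/\delta$. Therefore,
\[
\mj{\nabla u}\ll\Bigl(\frac{C\kappa}\delta+zR\Bigr)\mj{\nabla u}+R\bigl(\mj{\mathcal Lu}+\mj{\mathcal Ku}^\Gamma+\mj u\bigr).
\]
For small $\kappa/\delta$, the first term on the right is removed by \eqref{abs}.

Put $f=\mathcal M\pa_su+\mathcal Lu$. Then $\mj{\mathcal Lu}\ll\mj f+R\pa_z\mj u$ and $\mj u\ll\|u\|+z\pa_z\mj u$. Thus \eqref{shift} gives
\[
\pa_z\mj u\ll\pa_z\mj u^{\rm t}+\delta R\bigl(\mj f+\mj{\mathcal Ku}^\Gamma+\|u\|+\pa_z\mj u\bigr).
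\]
For small $\delta$, we conclude by \eqref{abs}.
\end{proof}

For a vector field $u$, define its vorticity, including the part on the sheet, by
\[
\mathcal Cu=(\curl u,\,[\nu\wedge u]),\qquad \mj{\mathcal Cu}=\mj{\curl u}+\mj{[\nu\wedge u]}^\Gamma .
\]
If $u$ is a distributional gradient on $\DD$, then $\mathcal Cu=0$. By the trace theorem, $\mj{\mathcal Cu}\lesssim\mj u_1$.

We use the following classical transmission regularity \cite[Chapter~4]{Mc}. If $\nabla q\in L^2(\DD)$ and $\dive(r_0^{-1}\nabla q+f_1)=f_0$ on $\DD$, then
\begin{equation}\label{trans}
\|\nabla q\|_{H^{j+1}(\Omega)}\le C_j\bigl(\|f_0\|_{H^j(\Omega)}+\|f_1\|_{H^{j+1}(\Omega)}+\|\nabla q\|\bigr),\qquad j\ge0 .
\end{equation}

\begin{Lemma}\label{ell2}
We may fix $\delta$ and $\kappa$ so that, for $j\ge1$ and all $U$ satisfying \eqref{bc},
\begin{equation}\label{E1}
\mj U_j\lesssim\mj{E_0\pa_sU+LU}_{j-1}+\mj{\mathcal C(r_0V)}_{j-1}+\sD^j\mj U^{\rm t},
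\end{equation}
while for all $v$,
\begin{equation}\label{E2}
\mj{(\mathcal Hv,\nabla\mathcal Hv)}_j\lesssim\mj v_{j+1}.
\end{equation}
\end{Lemma}

\begin{proof}
It suffices to treat $j=1$ and then apply $\sD^{j-1}$. For \eqref{E1}, we use Lemma~\ref{ell} with
\[
\mathcal LU=(LU,\curl(r_0V)),\qquad \mathcal KU=([V\cdot\nu],[\nu\wedge r_0V]).
\]
To verify \eqref{H1}, subtract from $V$ a field in $H^1(\Omega^-)$ which removes both jumps. Then $\dive V$ and $\curl(r_0V)$ belong to $L^2(\DD)$ as distributions. Write $r_0V=\PP(r_0V)+\nabla q$. The first term is estimated in $H^1(\DD)$ by the Fourier transform, and the second by \eqref{trans}.

For \eqref{E2}, let $w$ be a component of $\mathcal Hv$ in $\Omega^-$. We use Lemma~\ref{ell} for $u=\nabla w$, with $\mathcal L=(\dive,\curl)$ and $\mathcal Ku=\nu\wedge u$. In this case \eqref{H1} is the Gaffney inequality. We have $\mathcal Lu=0$ and $\mathcal Ku=\nu\wedge\nabla v^+$, while
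\[
\|\pa_s^mw\|_{H^1(\Omega^-)}\le C\|\pa_s^mv\|_{H^1(\Omega^+)}.
\]
Hence $\mj{\nabla w}_1\lesssim\mj v_2$. The bound on $\mj w_1$ follows from \eqref{shift}.
\end{proof}

\section{Analytic estimate of the nonlinear terms}\label{s5}

With $\delta$ and $\kappa$ fixed, \eqref{shift} shows that $\mj u_j$ and $\sum_{m+|\alpha|\le j}\mj{\pa_s^m\pa^\alpha u}$ bound each other in the sense of $\lesssim$. The embedding $H^d(\Omega)\subset L^\infty$ and \eqref{chain} give $\mj u^\infty\lesssim\mj u_d$. Placing the factor with fewer derivatives in $L^\infty$ in \eqref{leib}, we obtain
\begin{equation}\label{prod}
\mj{uu'}_j\lesssim\mj u_j\mj{u'}_j,\qquad
\mj{uu'}_{j+1}\lesssim\mj u_{j+1}\mj{u'}_j+\mj u_j\mj{u'}_{j+1},\qquad j\ge2d .
\end{equation}
The second inequality follows by applying $\sD$ to the first.

Fix $\rho_1\le1/4$ so small that the series $R$ occurring in this paper, which form a bounded family, converge at $2\rho_1$. A \emph{weight} is a positive sequence with $\omega_0=1$, $\omega_1\le\rho_1$, and $\omega_{m+l}\le\omega_m\omega_l$. Given a weight, put
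\[
|\sA|=\sum_m\omega_m|\sA_m|,\qquad \|u\|_j=|\mj u_j| .
\]
Then $|\sA\sB|\le|\sA||\sB|$. In particular, $\sA\lesssim\sB$ implies $|\sA|\le C|\sB|$, with $C$ independent of the weight.

\begin{Lemma}\label{nonlin}
There is $c_0>0$ such that the following holds uniformly in the weight. If $\|Z\|_k+\eps\|p\|_k\le c_0$ and $\|U\|_k\le M$, then $|Q-I|\le1/2$ and
\begin{gather*}
\|(v,w,F,G,\dot E)\|_{k-1}\le C_M,\qquad \|(F,G,\dot E)\|_k\le C_M\|W\|_{k+1},\\
\|E-E_0\|_j\le C\|Z\|_j,\qquad j=k,k+1 .
\end{gather*}
On this set, $F$ and $G$ are Lipschitz from $\|\cdot\|_k$ to $\|\cdot\|_{k-1}$, and $Z\mapsto E-E_0$ is Lipschitz in $\|\cdot\|_k$.
\end{Lemma}

\begin{proof}
The coefficients in \eqref{sys} have the form $h(x,\xi)=\sum_\iota h_\iota(x)\xi^\iota$, where $\xi=(Z,\eps p)$. Since $S_0\in\mathcal B$, we have $|\pa^\alpha h_\iota|\le C^{1+|\alpha|+|\iota|}\alpha!$, and so $\|h_\iota u\|_j\le C^{1+|\iota|}\|u\|_j$. For small $c_0$, we may use \eqref{prod} and sum the series. This gives
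\[
\|hu\|_j\le C\|u\|_j\quad(j=k-1,k),\qquad \|hu\|_{k+1}\le C\bigl(\|u\|_{k+1}+\|\xi\|_{k+1}\|u\|_k\bigr),
\]
as well as $\|(h(\xi)-h(\xi'))u\|_j\le C\|\xi-\xi'\|_k\|u\|_j$ for $j=k-1,k$.

This covers $E-E_0$, which has the form $hZ$, and $v=J^{-1}QV$. By \eqref{E2},
\[
\|(w,\nabla w)\|_{k-1}\le C_M,\qquad \|(w,\nabla w)\|_k\le C_M\|W\|_{k+1}.
\]
Each entry of $F$, $G$, and $\dot E$ is a finite sum of coefficients $h$ multiplied by one or more entries of $W,\nabla W,w,\nabla w$. The remaining assertions thus follow from \eqref{prod}.
\end{proof}

\section{Estimates on the velocity and the pressure}\label{s6}

In the next three subsections, $Z(t)$ satisfies $\|Z\|_k\le c_0$, and $U$ is any solution of
\[
E\pa_tU+\eps^{-1}LU=F
\]
satisfying \eqref{bc}. The right side $F=(F_p,F_V)$ is arbitrary, and all the norms involved are assumed finite. We take $c_0$ so small that $E_0/2\le E\le2E_0$.

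\subsection{Estimate on the curl and the sheet strength}
We have
\begin{equation}\label{slow}
\pa_t(gV)+\eps^{-1}\nabla p=F_V+(\pa_tg)V .
\end{equation}
Since $[p]=0$, the operator $\mathcal C$ annihilates the singular term. Hence $\sN_1=\mj{\mathcal C(gV)}_{k-1}$ satisfies
\begin{equation}\label{N1}
|\pa_t\sN_1|\le C\bigl(\|F\|_k+\|\dot E\|_k\|U\|_k\bigr).
\end{equation}

\subsection{Energy estimate for the pure time derivatives}
Let
\[
e_m=\|E^{1/2}\pa_s^mU\|,\qquad \sN_2=\sD^k\sum_me_m\frac{z^m}{m!}.
\]
The function $\pa_s^mU$ satisfies \eqref{bc}, so $\langle L\pa_s^mU,\pa_s^mU\rangle=0$. Using $\pa_s^lE\,\pa_t=\pa_s^{l-1}\dot E\,\pa_s$ in the commutator, we get
\[
|\pa_te_m|\le C\|\pa_s^mF\|+C\|\dot E\,\pa_s^mU\|+C\sum_{l=1}^m\binom ml\|\pa_s^{l-1}\dot E\ \pa_s^{m-l+1}U\| .
\]
Introduce $\Pi(u,u')=\sum_{i,l}\|\pa_s^iu\,\pa_s^lu'\|z^{i+l}/(i!\,l!)$. Then
\[
\sum_m|\pa_te_m|\frac{z^m}{m!}\ll C\bigl(\mj F+\Pi(\dot E,U)+z\Pi(\dot E,\pa_sU)\bigr).
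\]
Since $\pa_z\Pi(u,u')=\Pi(\pa_su,u')+\Pi(u,\pa_su')$, the proof of \eqref{prod} applies to $\Pi(u,u')$ in place of $\mj{uu'}$. Its second inequality, with $j=k-1$, gives
\begin{equation}\label{N2}
|\pa_t\sN_2|\le C\bigl(\|F\|_k+\|\dot E\|_k\|U\|_k+\|\dot E\|_{k-1}\|U\|_{k+1}\bigr).
\end{equation}

\subsection{Estimate on the mixed derivatives}
Put $\sN=\sN_1+\sN_2$, and note that $|\sN|\le C\|U\|_k$. We insert
\[
E_0\pa_sU+LU=\eps F+(E_0-E)\pa_sU,\qquad r_0V=gV+(r_0-g)V
\]
into \eqref{E1}, with $j=k$ and $j=k+1$. We fix $c_0$ so small that the resulting terms $C\|Z\|_k\|U\|_j$ are absorbed. This leaves
\begin{align}
\|U\|_k&\le C\bigl(|\sN|+\eps\|F\|_{k-1}\bigr),\label{M1}\\
\|U\|_{k+1}&\le C\bigl(|\sD\sN|+\eps\|F\|_k+\|Z\|_{k+1}\|U\|_k\bigr).\label{M2}
\end{align}

\begin{proof}[Proof of Lemma~\ref{main}]
For an integer $m_0\ge1$, we use the weight
\[
\omega_m(t)=\rho(t)^m\,2^{-(m-m_0)_+}.
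\]
By \eqref{qual}, all the norms $\|W\|_j$ are finite and Lipschitz in $t$. Moreover, $\pa_t\omega_m=-Km\omega_m$ and $\omega_{m-1}\le6\omega_m/\rho$. Therefore,
\begin{equation}\label{diss}
|\sD\sA|\le C\bigl(|\sA|+|z\pa_z\sA|\bigr).
\end{equation}
No constant $C$ below depends on $m_0$ or $K$.

Let $\sM=\sN+\mj Z_k$. By \eqref{init}, $|\sM|\le M_2:=CM_1$ at $t=0$. Choose $M=4CM_2+2M_1+2$, with $C$ from \eqref{M1}. Consider the maximal interval starting at $0$ on which
\begin{equation}\label{boot}
\|U\|_k\le M,\qquad \|Z\|_k\le c_0/2 .
\end{equation}
On this interval, \eqref{M2}, \eqref{diss}, and Lemma~\ref{nonlin} give, for small $\eps$,
\begin{equation}\label{top}
\|W\|_{k+1}\le C_M\bigl(|\sM|+|z\pa_z\sM|\bigr).
\end{equation}
By \eqref{N1}, \eqref{N2}, and $\pa_tZ=G$, we also have $|\pa_t\sM|\le C_M\|W\|_{k+1}$. Thus
\[
\frac d{dt}|\sM|+(K-C_M)|z\pa_z\sM|\le C_M|\sM| .
\]
For $K\ge2C_M$ and $t\le1/K$, it follows that
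\[
|\sM|\le2M_2,\qquad \int_0^t|z\pa_z\sM|\le\frac{4M_2}K .
\]
Now \eqref{M1} gives $\|U\|_k\le2CM_2+C_M\eps\le M/2$ for small $\eps$. By \eqref{top},
\[
\|Z\|_k\le M_1\eps+C_M\int_0^t\|W\|_{k+1}\le M_1\eps+\frac{C_M}K\le\frac{c_0}4
\]
if $K$ is large and $\eps$ is small. By continuity, \eqref{boot} holds on all of $[0,T]$. Letting $m_0\to\infty$ proves \eqref{bound}.
\end{proof}

\subsection{Well-prepared data}\label{s64}
The function $U'=\pa_tU$ satisfies \eqref{bc} and
\[
E\pa_tU'+\eps^{-1}LU'=F':=\pa_tF-\dot EU' .
\]
Use the weight $\omega_m=(\rho e^{-K't}/6)^m$ for $t\le1/K'$, where $K'\ge K$. By \eqref{bound}, Lemma~\ref{nonlin}, and the Cauchy inequalities, $\|(W,G,\dot E)\|_{k+2}\le C$. In particular, $\|U'\|_{k+1}$ is finite. The expression $\pa_tF$ is linear in $\pa_tW=(U',G)$, so the proof of Lemma~\ref{nonlin} gives
\[
\|F'\|_j\le C(1+\|U'\|_{j+1}),\qquad j=k-1,k.
\]
Let $\sN'$ be the series $\sN$ formed with $U'$. For small $\eps$, the estimates \eqref{N1}--\eqref{M2} yield
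\[
\|U'\|_k\le C(1+|\sN'|),\qquad \frac d{dt}|\sN'|+(K'-C)|z\pa_z\sN'|\le C(1+|\sN'|).
\]
Choose $K'\ge C$ and $T_0=1/K'$. By \eqref{initwp}, we get $\|U'\|_k\le C$, which completes the proof of Theorem~\ref{T1}. The equation \eqref{sys} then also gives
\begin{equation}\label{LU}
\mj{LU}_k(\rho/20)\le C\eps .
\end{equation}

\section{The Mach limit}\label{s7}

Let $f(V,Z)$ be the right side of \eqref{slow} without the term containing $ph_*$. In our coordinates, \eqref{inc} reads
\begin{equation}\label{lim}
\pa_t\PP(gV)=\PP f(V,Z),\qquad \PP V=V,\qquad \pa_tZ=G(V,Z).
\end{equation}
The pressure is recovered from $\nabla\pi=f-\pa_t(gV)$. This is a gradient on all of $\DD$, so $[\pi]=0$.

\begin{proof}[Proof of Theorem~\ref{T2}]
\emph{Step 1: the slow variables.} The functions $Z^\eps$ and $\Phi^\eps-\mathrm{id}$ are uniformly Lipschitz in time with values in every $H^j(\Omega)$. By \eqref{slow}, $Y^\eps=\PP(g^\eps V^\eps)$ is uniformly Lipschitz with values in $L^2$. Hence, along a subsequence and uniformly in $t$, we have $(S^\eps,\Phi^\eps)\to(S,\Phi)$ locally in every $H^j(\Omega)$, and $Y^\eps\to Y$ weakly in $L^2$. Let $E$ and $g$ be the limiting coefficients.

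By the Lax--Milgram lemma, there is a unique $V(t)$ with $\PP V=V$ and $\PP(gV)=Y$. It is Lipschitz in $L^2$, and $V(0)=\bar v_0$. Put $U=(0,V)$.

In case (ii), $V^\eps$ is uniformly Lipschitz in $H^j(\Omega)$. By \eqref{LU}, its limit points are divergence-free. Hence $V^\eps\to V$ locally in $H^j(\Omega)$, uniformly in $t$. Steps~2 and~3 concern case (i).

\emph{Step 2: absence of trapped sound.} Fix $t$. We claim that $\Lambda_t=iE(t)^{-1}L$ has no eigenvalue $\mu\ne0$. The pressure component of an eigenfunction, composed with $\Phi(t)^{-1}$, is a solution $q\in H^1(\R^d)$ of
\[
\dive(r_*^{-1}\nabla q)+\mu^2a_*q=0,\qquad (a_*,r_*)=(a,r)(S,0)\circ\Phi^{-1}.
\]
In $\Omega^+$ we have $b=0$, and so $S=S_0$. As $\Phi-\mathrm{id}$ is bounded, $S\circ\Phi^{-1}=O(|x|^{-1-\zeta})$. All its derivatives are bounded, so by interpolation the first two are $O(|x|^{-1-\zeta/2})$. Thus, near infinity, $\tilde q=r_*^{-1/2}q$ solves
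\[
\Delta\tilde q+(c+c_1(x))\tilde q=0,\qquad c=\mu^2(a^+r^+)(0,0)>0,\qquad c_1=o(|x|^{-1}),
\]
with $c_1$ smooth. By Kato's theorem \cite{Ka}, a square integrable solution of such an equation vanishes near infinity.

By unique continuation for elliptic equations with smooth coefficients \cite{Ar}, $q$ vanishes in the unbounded component of $\R^d\setminus\Gamma(t)$. If $q=0$ on one side of a component of $\Gamma(t)$, then its Cauchy data vanish on the other side. Extending the coefficients from that side smoothly, we may apply unique continuation again. Hence $q=0$ everywhere, and the eigenfunction vanishes.

\emph{Step 3: decay of sound.} Fix $\phi\in L^2$ and $\ell>0$. For $t<T_0$, define
\[
\eta(t,\ell)=\limsup_{\eps\to0}\frac1\ell\int_0^\ell|\langle U^\eps(t+\eps s)-U(t),\phi\rangle|^2\,ds .
\]
Since $\pa_sU^\eps$ is bounded in $L^2$, there is a sequence realizing this upper limit along which $U^\eps(t+\eps s)\to\tilde U(s)$ weakly in $L^2$, uniformly in $s$. The limit satisfies $E(t)\pa_s\tilde U+L\tilde U=0$ in distributions on $\R^d$, and $\PP(g(t)\tilde V(s))=Y(t)$. Also, $\ker\Lambda_t$ consists of the pairs $(0,u)$ with $\PP u=u$. Therefore,
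\[
\tilde U(s)-U(t)=e^{is\Lambda_t}\psi,\qquad \psi\perp\ker\Lambda_t,\qquad \|\psi\|\le C .
\]
Orthogonality refers to the product $\langle\cdot,\cdot\rangle_t$ with the weight $E(t)$. Let $\phi_t$ be the projection of $E(t)^{-1}\phi$ on $(\ker\Lambda_t)^\perp$. Bounding an operator norm by the Hilbert--Schmidt norm, we get
\[
\eta(t,\ell)\le C\Bigl(\frac1{\ell^2}\int_0^\ell\!\!\int_0^\ell|\langle e^{i(s-s')\Lambda_t}\phi_t,\phi_t\rangle_t|^2\,ds\,ds'\Bigr)^{1/2}.
\]
By Step~2, the spectral measure of $\phi_t$ has no atoms. Wiener's theorem thus gives $\eta(t,\ell)\to0$ as $\ell\to\infty$. (This is the RAGE argument; see \cite{F} for its use in Mach limits.) By Fubini's theorem, the continuity of $U$, and Fatou's lemma,
\[
\limsup_{\eps\to0}\int_0^{T_0}|\langle U^\eps-U,\phi\rangle|^2\,dt\le\int_0^{T_0}\eta(t,\ell)\,dt .
\]
The right side tends to zero as $\ell\to\infty$, by dominated convergence. Since $\phi$ is arbitrary and $U^\eps$ is bounded in every $H^j(\Omega)$, Rellich's theorem gives $U^\eps\to U$ in $L^2([0,T_0],H^j(\Omega\cap O))$ for every $j$ and every ball $O$.

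\emph{Step 4: the limit equation.} The solutions are bounded in $X_{2\tau}$, so the tails of the series defining $X_\tau$ are uniformly small. Hence all the local convergences above hold in $X_\tau^{\rm loc}$. The only nonlocal operation in $f$ and $G$ is the harmonic extension from the compact set $\Gamma$, so we may pass to the limit in these terms. The term $p^\eps h_*LU^\eps$ tends to zero locally in both cases. All these terms are bounded in $L^2$, and $\PP$ is weakly continuous. Thus $(V,Z)$ solves \eqref{lim}.

\emph{Step 5: uniqueness and the rate.} Here we regard $t$ as a parameter and drop the time derivatives from \eqref{maj}. Let $\rho_*=\rho/20$, and let $\|\cdot\|_{j,\rho'}$ be the norm with the weight $\omega_m=(\rho')^m$. By Fatou's lemma, $(V,Z)$ satisfies \eqref{boot} for $\rho'\le\rho_*$.

We compare $(V,Z)$ either with another limit point, in which case we put $e=0$, or with $(V^\eps,Z^\eps)$ under the last assumptions of the theorem, in which case we put $e=\eps$. Denote differences by $\Delta$. By \eqref{slow}, \eqref{lim}, and \eqref{LU}, the field $r_0\Delta V$ differs by a gradient from
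\[
u=\int_0^t\Delta f\,dt'-\Delta\bigl((g-r_0)V\bigr)+u_e,\qquad \|u_e\|_{k,\rho_*}\le Ce .
\]
Also, $\|\dive\Delta V\|_{k,\rho_*}\le Ce$. Taking the product with $\Delta V$, and using the Poincar\'e inequality on $\T^d$ when $e\ne0$, gives $\|\Delta V\|\le C(\|u\|+e)$. Then \eqref{E1}, applied to $(0,\Delta V)$, gives
\[
\|\Delta V\|_{k,\rho'}\le C(\|u\|_{k,\rho'}+e).
\]
The second term in $u$ is bounded by $Cc_0\|\Delta V\|_{k,\rho'}+C\|\Delta Z\|_{k,\rho'}$, and its first part is absorbed as in \eqref{M1}. By Lemma~\ref{nonlin} and the Cauchy inequality, $\theta(t,\rho')=\|\Delta(V,Z)\|_{k,\rho'}$ satisfies
\[
\theta(t,\rho')\le Ce+C\int_0^t\frac{\theta(t',\rho''(t'))}{\rho''(t')-\rho'}\,dt',\qquad \rho'<\rho''(t')\le\rho_* .
\]

We conclude as in the abstract Cauchy--Kovalevskaya theorem \cite{Ni}. For a small $c>0$, let $\theta_*$ be the supremum of $(\rho_*-\rho'-t/c)^{1/2}\theta(t,\rho')$ over $\rho'+t/c<\rho_*$. Choosing $\rho''(t')=(\rho_*+\rho'-t'/c)/2$ gives $\theta_*\le Ce+Cc\,\theta_*$. Fix $c$ with $Cc\le1/2$, and decrease $T_0$ so that $T_0\le c\rho_*/2$. Then
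\[
\theta(t,\rho_*/4)\le Ce,\qquad t\in[0,T_0].
\]
This proves the rate and the convergence of the whole family.

Finally, take any other solution with the same data which is bounded in some $X_{\tau'}$. Shortly after a time when it agrees with ours, it satisfies $\|Z\|_{k,\rho'}\le c_0$ for a small $\rho'$, by continuity. The same argument, started at that time, shows that the two solutions continue to agree. Hence they agree on $[0,T_0]$.
\end{proof}

\section{Analyticity and compatibility of the initial data}\label{s8}

\subsection{The time derivatives at $t=0$}\label{s81}
We prove \eqref{init} and \eqref{initwp}. The estimates of Section~\ref{s5} involve only Taylor coefficients, so they apply to formal power series in $s$, evaluated at $s=0$. For the weight $\omega_m=\rho_1^m$, the series with $\|u\|_j<\infty$ form a Banach space. Since $\mj{\int_0^su}=\int_0^z\mj u$, we have
\[
\Bigl\|\int_0^su\Bigr\|_k\le C\|u\|_{k-1}.
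\]
Put $W_0=(p_0,v_0,0)$. For a function $u$ independent of time,
\[
\hat u=\sum_\alpha\frac{\pa^\alpha u(x)}{\alpha!}(\varphi_\lambda(x)-x+\mu)^\alpha,
\]
and the Cauchy inequalities give $\mj u\ll R\|u\|_{X_{\tau_0}}$. Hence $\|W_0\|_k\le C$.

Write \eqref{sys} as $\pa_sW=\mathcal F(W)$, where $\mathcal F=(E^{-1}(\eps F-LU),\eps G)$. By Lemma~\ref{nonlin}, there is $\vartheta\in(0,1)$, independent of small $\eps$, such that
\[
W\mapsto W_0+\vartheta\int_0^s\mathcal F(W)
\]
is a contraction with the constant $1/2$ on the ball $\|W-W_0\|_k\le c_0/2$. Its fixed point $\tilde W$ satisfies $\|\tilde Z\|_k\le C\eps$. The formal solution of \eqref{sys} is $W(s)=\tilde W(s/\vartheta)$, and $\mj W(z)\ll\mj{\tilde W}(z/\vartheta)$ for each component. This proves \eqref{init} with $\rho=\vartheta\rho_1$.

For well-prepared data, $\|\mathcal F(W_0)\|_{k-1}\le C\eps$, and so $\|\tilde W-W_0\|_k\le C\eps$. This gives \eqref{initwp}.

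\subsection{Construction of compatible data}
We solve \eqref{sys}--\eqref{bc} for complex-valued functions on the imaginary segment $s=iy$, where $y\in I=(-1,1)$. Thus $\pa_s=-i\pa_y$, and the series \eqref{maj} depend on $y$. As in the interior analytic estimates for elliptic equations \cite{MN}, we let the radius shrink at the endpoints. With $\psi(y)=1-|y|$, put
\[
\tn\sA=\sum_m\rho_1^m\|\psi^m\sA_m\|_{L^2(I)},\qquad \tn u_j=\tn{\mj u_j}.
\]
Let $\mathbb X_j$ be the Banach space of $u\in C^\infty(I,H^\infty(\Omega))$ with $\tn u_j<\infty$. As before, $\sA\lesssim\sB$ implies $\tn\sA\le C\tn\sB$.

\begin{Lemma}\label{alg}
The spaces $\mathbb X_{k-1}$ and $\mathbb X_k$ are Banach algebras, and $\|u(0)\|_{X_{\kappa\rho_1}}\le C\tn u_k$. The operator $\mathcal Iu=i\int_0^yu$ is bounded from $\mathbb X_{k-1}$ to $\mathbb X_k$.
\end{Lemma}

\begin{proof}
For $\sA=\mj u_j$, we have $|\pa_y\sA_m|\le(\pa_z\sA)_m$ and $m\sA_m=(\pa_z\sA)_{m-1}$. Applying the embedding $W^{1,1}(I)\subset L^\infty(I)$ to $\psi^m\sA_m$ gives
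\[
\sum_m\rho_1^m\sup_I\psi^m\sA_m\le C\tn u_{j+1}.
\]
This proves the bound at $y=0$. With the second inequality in \eqref{prod}, for $j=k-2$ and $j=k-1$, it also proves the algebra property.

Next, separating the terms with and without a time derivative, we get
\[
\mj{\mathcal Iu}\ll\int_0^z\mj u\,dz'+\Bigl|\int_0^y\mj u\,dy'\Bigr| ,
\]
where the absolute value is taken coefficientwise. For the first term, $\sD^k\int_0^z\mj u\lesssim\mj u_{k-1}$. For the second, put $\sB=\mj u_{k-1}$, so that $(\sD\sB)_m=\sB_m+(m+1)\sB_{m+1}$. Hardy's inequality
\[
\Bigl\|\psi^m\int_0^yh\Bigr\|_{L^2(I)}\le\frac2{2m+1}\|\psi^{m+1}h\|_{L^2(I)}
\]
then bounds its contribution by $C\tn\sB$.
\end{proof}

\begin{Lemma}\label{inv}
There is a bounded linear map $\mathcal R\colon\mathbb X_{k-1}\to\mathbb X_k$ such that $U=\mathcal Rf$ satisfies \eqref{bc} and
\[
E_0\pa_sU+LU=f,\qquad \PP(r_0V(0))=0 .
\]
\end{Lemma}

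\begin{proof}
The equation, with \eqref{bc}, reads $(\pa_y+\Lambda)U=h$, where $h=iE_0^{-1}f$. Extend $h$ to $H^{k-1}(\R,L^2)$ by a bounded linear extension operator, and define
\[
U=\int_0^ye^{-(y-y')\Lambda}\mathbf 1_{|\Lambda|<1}h(y')\,dy'+(\pa_y+\Lambda)^{-1}\mathbf 1_{|\Lambda|\ge1}h .
\]
The last operator is the Fourier multiplier $(i\xi+\Lambda)^{-1}\mathbf 1_{|\Lambda|\ge1}$, whose norm is at most $(1+\xi^2)^{-1/2}$. Hence $\|U\|_{H^k(I,L^2)}\le C\tn f_{k-1}$. Since $U(0)\perp\ker\Lambda$, we have $\PP(r_0V(0))=0$.

In this paragraph, norms are in $L^2(I\times\Omega)$ with the weight $E_0$. By the Fourier transform, $\|\pa_yu\|\le\|(\pa_y+\Lambda)u\|$ for $u$ compactly supported in $I$. Apply this to $(\psi-\eta)_+^m\pa_y^{m+k-1}U$, successively for $m=1,2,\dots$, and let $\eta\to0$. For $x_m=\|\psi^m\pa_y^{m+k}U\|/m!$, we obtain
\[
x_m\le\frac1{m!}\|\psi^m\pa_y^{m+k-1}h\|+2x_{m-1}.
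\]
As $\rho_1\le1/4$, summation gives $\sum\rho_1^mx_m\le C\tn f_{k-1}$. Together with the $H^k$ bound, this yields
\begin{equation}\label{pure}
\tn{\sD^k\mj U^{\rm t}}\le C\tn f_{k-1}.
\end{equation}

Integrating $r_0\pa_sV+\nabla p=f_V$ shows that $r_0V-\mathcal If_V$ is a gradient on $\DD$. Suppose that all $y$-derivatives of $U$ take values in $H^j(\Omega)$. Then $LU=f-E_0\pa_sU$ and \eqref{trans} show that they take values in $H^{j+1}(\Omega)$. Thus $U\in C^\infty(I,H^\infty(\Omega))$, and \eqref{E1} applies. Since $\mathcal C(r_0V)=\mathcal C\mathcal If_V$, we conclude by \eqref{pure} and Lemma~\ref{alg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let
\[
U^\flat(y)=(0,\bar v_0)+e^{-y\Lambda}U_{\rm a}.
\]
It satisfies \eqref{bc} and $E_0\pa_sU^\flat+LU^\flat=0$. The $m$-th derivative in $y$ of the second term is bounded in $L^2$ by $Cm!$. That term is orthogonal to $\ker\Lambda$, so $r_0$ times its velocity is a gradient. As in Lemma~\ref{inv}, it is smooth, and \eqref{E1} shows that it belongs to $\mathbb X_k$. Hence $U^\flat\in\mathbb X_k$, and $U_{\rm a}\in X_{\tau_1}$ with $\tau_1=\kappa\rho_1$.

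We look for a solution of
\begin{equation}\label{fix}
U=U^\flat+\mathcal R\bigl(\eps F(W)+(E_0-E(Z))\pa_sU\bigr),\qquad Z=\eps\,\mathcal IG(W)
\end{equation}
in the ball
\[
\tn{U-U^\flat}_k+\eps^{-1/2}\tn Z_k\le1 .
\]
The bounds and Lipschitz estimates from level $k$ to level $k-1$ in Lemma~\ref{nonlin} use only the algebra property, \eqref{E2}, and multiplication by elements of $\mathcal B$. By Lemma~\ref{alg}, they hold in the spaces $\mathbb X_j$ on this ball when $\eps$ is small. Consequently, in the norm $\tn U_k+\eps^{-1/2}\tn Z_k$, the right side of \eqref{fix} stays within $C\eps^{1/2}$ of $(U^\flat,0)$ and has the Lipschitz constant $C\eps^{1/2}$. There is thus a unique fixed point. From \eqref{fix}, we get first $\tn Z_k\le C\eps$ and then $\tn{U-U^\flat}_k\le C\eps$.

The involution $u(y)\mapsto\overline{u(-y)}$ fixes $U^\flat$ and commutes with $\pa_s$, $\mathcal I$, and the nonlinear terms. Averaging $\mathcal R$ with its conjugate under this involution preserves the conclusions of Lemma~\ref{inv}, so we may assume that $\mathcal R$ commutes with it too. The fixed point is then invariant, and $U(0)$ is real.

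Set $(p_0^\eps,v_0^\eps)=U(0)$. We have $Z(0)=0$, and $W$ satisfies $\pa_sW=\mathcal F(W)$ and \eqref{bc} for all $y\in I$. Therefore, the functions $(-i\pa_y)^mW(0)$ are exactly the formal derivatives $\pa_s^mW(0)$ of these data, and they satisfy \eqref{bc}. The data are thus compatible. The two remaining assertions follow from Lemmas~\ref{alg} and~\ref{inv}.
\end{proof}

\section{The Mach limit for current-vortex sheets}\label{s9}

The proofs use no symmetry of $F$ or $G$, so they allow a magnetic field $B$. Write the gas pressure as $\bar P+\eps q$, and put $p=q+\eps|B|^2/2$. With $D_t=\pa_t+v\cdot\nabla$, the ideal MHD equations in Eulerian variables are
\begin{equation}\label{mhd}
\begin{gathered}
a(S,\eps q)D_tq+\frac1\eps\dive v=0,\qquad r(S,\eps q)D_tv+\frac1\eps\nabla p=B\cdot\nabla B,\\
D_tB=B\cdot\nabla v-B\dive v,\qquad \dive B=0,\qquad D_tS=0 .
\end{gathered}
\end{equation}
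Here $a^\pm$ and $r^\pm$ are positive and analytic near $\R\times\{0\}$. We impose \eqref{rh} and $B^\pm\cdot N=0$. The limit system is \eqref{inc} with the force $B\cdot\nabla B$, coupled to $D_tB=B\cdot\nabla v$.

\begin{Theorem}\label{T4}
Fix a bounded field $B_0$ with $\nabla B_0\in X_{\tau_0}$, $\dive B_0=0$, and $B_0^\pm\cdot\nu=0$. Then Theorems~\ref{T1}--\ref{T3} hold for \eqref{mhd} with $B(0)=B_0$, and $B\circ\Phi-B_0$ obeys the same bounds and convergence statements as $S$. No stability condition is required.
\end{Theorem}

\begin{proof}
Add $B\circ\Phi-B_0$ to the components of $Z$. Since
\[
D_tp=D_tq+\eps B\cdot(B\cdot\nabla v-B\dive v),
\]
the reformulation again leads to \eqref{sys}--\eqref{bc}, with the same $E$ and $L$. The new coefficients are analytic in $(Z,\eps p)$, with Taylor coefficients in $\mathcal B$, uniformly in $\eps$.

All new terms have the form considered in Lemma~\ref{nonlin}, except for the terms $h\nabla B_0$ in $F$. These only change the bound on $\|F\|_k$ to $C_M(1+\|W\|_{k+1})$, which is handled by replacing $\sM$ with $1+\sM$. The new terms in \eqref{slow} differ by $O(\eps)$ from the Lorentz force of the limit system. The acoustic operators $\Lambda$ and $\Lambda_t$ are unchanged. Hence Sections~\ref{s6}--\ref{s8} apply.

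Finally, the equation for $B$ says that its flux form is transported by the flow of $v^\pm$, which maps $\overline{\Omega^\pm}$ onto $\overline{\Omega^\pm(t)}$. Thus the constraints $\dive B=0$ and $B^\pm\cdot N=0$ persist.
\end{proof}

\end{document}
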